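\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\ou}{\overline{u}}
\newcommand{\uv}{\underline{v}}

\begin{document}

\title{Unbalanced fast-reaction limits when both species diffuse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two diffusing species which destroy each other at rates $Ku^{m_1}v^{m_2}$ and $Ku^{m_3}v^{m_4}$. We determine the limit $K\to\infty$ for all exponents $m_i\ge1$ and all positive diffusion coefficients, in every dimension and globally in time. Exactly four behaviors occur. The interface moves according to a two-phase Stefan problem whose flux ratio is selected by a transition layer; or one species disappears at once and the other solves the heat equation; or one species disappears but leaves an absorption term behind; or both disappear. All four are also derived as hydrodynamic limits of exclusion processes with two components.
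\end{abstract}

\maketitle

\section{Introduction}

The fast-reaction limit, or spatial-segregation limit, asks what remains of a competition-diffusion system when the competition becomes infinitely strong. The basic example is
\begin{equation}\label{RD}
\begin{cases}
\partial_tu=d_1\Delta u-Kf(u,v),\\
\partial_tv=d_2\Delta v-Kg(u,v),
\end{cases}
\qquad f=u^{m_1}v^{m_2},\quad g=u^{m_3}v^{m_4},
\end{equation}
with $K\to\infty$. One speaks of the \textit{one-phase} case if $d_2=0$ and of the \textit{two-phase} case if $d_1,d_2>0$. The reaction is \textit{balanced} if $f$ and $g$ are proportional. A linear combination of the equations is then free of $K$, and the limit is a Stefan problem \cite{E80,HHP96,DHMP99}. De Masi, Funaki, Presutti and Vares \cite{DMFPV19} derived the balanced two-phase limit from a particle system.

For unbalanced reactions no such combination exists, and the limit is known to be much harder to identify; see \cite{M19,H20}. Iida, Monobe, Murakawa and Ninomiya \cite{IMMN17} treated four families of exponents in the one-phase case and found vanishing, moving and immovable interfaces. Hayashi \cite{H20} obtained these from exclusion processes. Tsukamoto extended the one-phase theory \cite{T23,T25,T26a}, found a regime in which the reaction term survives in the limit \cite{T26b}, and recently classified the one-phase limits by two differences of the exponents \cite{T26c}. In all these works the second equation is an ordinary differential equation. In the two-phase case, the unbalanced systems whose limit has been identified are, to our knowledge, gradient systems such as $f=uv^2$, $g=u^2v$; see \cite{CL09,DWZ12}.

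In this paper we solve the two-phase problem for all $m_i\ge1$. The answer is governed by
\begin{equation}\label{pq}
p=m_3-m_1+1,\qquad q=m_2-m_4+1 .
\end{equation}
Balanced monomials correspond to $p=q=1$, and gradient systems to $p=q=2$. We prove that an interface survives if and only if $p=q>0$. On this half-line the limit is a two-phase Stefan problem, and the ratio of the two fluxes at the interface depends in general on $d_1/d_2$. Everywhere else at least one species disappears instantly. At $p=q=0$ the diffusion coefficients decide which one, and in the event of a tie both disappear. Thus the picture differs sharply from the one-phase case. For instance, the unbalanced families of \cite{H20}, which give three different interface motions for $d_2=0$, all give a vanishing interface for $d_2>0$. We also treat rates which are not monomials.

We follow the plan of \cite{H20}. A probabilistic part shows that the particle system stays close to \eqref{RD} while $K$ diverges, and a PDE part analyzes \eqref{RD}. The PDE part develops the idea behind the vanishing regime of \cite{IMMN17,H20}: a comparison argument shows that a tiny amount of one species, carried by diffusion, can remove the other. Since $v$ can no longer be eliminated, we construct barriers for both components together. For $p>0$ they are built from a one-dimensional transition layer, whose existence we prove without a conserved quantity; for $f=uv^2$, $g=u^2v$ this layer was studied in \cite{BLWZ13}. To pass through singularities of the interface we use half-relaxed limits \cite{BP88}, local barriers in the spirit of \cite{BS98,KP13}, and a quartic penalization as in \cite{BG95}.

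Section \ref{sec:model} states the results and Section \ref{sec:strategy} separates the two parts of the proof. Section \ref{sec:prob} contains the probabilistic part. Section \ref{sec:est} collects estimates on \eqref{RD}, and Sections \ref{sec:12}--\ref{sec:4} treat the four regimes.

\begin{remark}
The heading \textit{Proposition} is reserved for quoted results.
\end{remark}

\section{Model and results}\label{sec:model}

\subsection{Microscopic model}
Let $\T^d_N$ be the discrete torus, $d\ge1$. A configuration is a pair $\eta=(\eta_1,\eta_2)$ with $\eta_i\in\{0,1\}^{\T^d_N}$. Let $L_i$ be the generator which exchanges the values of $\eta_i$ across each bond at rate one. Let $c_1,c_2\ge0$ be local functions such that $c_i(\eta)=0$ if $\eta_i(0)=0$, and put
\[
L_GF(\eta)=\sum_{i=1,2}\sum_{y\in\T^d_N}c_i(\tau_y\eta)\,[F(\eta^{i,y})-F(\eta)] .
\]
Here $\tau_y$ is the shift, and $\eta^{i,y}$ is $\eta$ with the type-$i$ particle at $y$ removed. We consider the process $\eta(t)$ generated by $N^2(d_1L_1+d_2L_2)+K(N)L_G$, with empirical measures
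\[
\pi^N_{i,t}=N^{-d}\sum_y\eta_i(t,y)\,\delta_{y/N}.
\]
Let $F_i(u,v)$ be the mean of $c_i$ under the Bernoulli measure with densities $(u,v)$. If $c_1$ is a product of $m_1$ distinct variables $\eta_1(y)$ and $m_2$ distinct variables $\eta_2(y)$, then $F_1=f$. Likewise one obtains $F_2=g$.

\subsection{Fast-reaction limit}
Let $d_1,d_2>0$ and let $m_1,\dots,m_4\ge1$ be real numbers. We denote by $(u^K,v^K)$ the solution of \eqref{RD} on the torus $\T^d$ with initial functions as follows.

\begin{description}
\item[\textmd{(A1)}] $u_0,v_0\in C(\T^d)$ are non-negative, $u_0v_0\equiv0$, and neither vanishes identically.
\end{description}

We fix $M\ge1$ with $u_0,v_0\le M$, so that $0\le u^K,v^K\le M$. Exchanging the species exchanges $p$ and $q$. Hence we may assume that $p\ge q$, and that $d_2m_3^2\ge d_1m_2^2$ if $p=q=0$. The following list is then exhaustive.

\begin{description}
\item[Case 1.] $p=q>0$.
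\item[Case 2.] $p>0$ and $p>q$.
\item[Case 3.] $p=0>q$; or $p=q=0$ and $d_2m_3^2>d_1m_2^2$.
\item[Case 4.] $p,q<0$; or $p=q=0$ and $d_2m_3^2=d_1m_2^2$.
\end{description}

Throughout, $T>0$ is arbitrary, $Q_T=[0,T]\times\T^d$ and $w_\pm=\max\{\pm w,0\}$. Case 1 requires two definitions.

\begin{definition}\label{def:layer}
Let $p=q>0$. A \textit{layer} is a positive solution on $\R$ of $U''=f(U,V)$, $V''=g(U,V)$ such that $U'<0<V'$, $U(0)=V(0)=1$, $U(+\infty)=V(-\infty)=0$ and
\begin{equation}\label{decay}
U''(-\xi)+V''(\xi)\le C(1+\xi)^{-1-p}\qquad(\xi\ge0).
\end{equation}
Its slopes are the positive numbers $\sigma_1=-U'(-\infty)$ and $\sigma_2=V'(+\infty)$.
\end{definition}

\begin{definition}
A weak solution of the \textit{two-phase Stefan problem} (without latent heat) with initial function $w_0$ is a function $w\in C(Q_T)$ such that $w(0,\cdot)=w_0$ and, in the sense of distributions,
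\begin{equation}\label{stefan}
\partial_tw=\Delta(d_1w_+-d_2w_-).
\end{equation}
\end{definition}

The weak solution is unique, because the $H^{-1}$ norm of the difference of two solutions does not increase. Its existence is part of Lemma \ref{lem:approx}.

\begin{theorem}[Moving interface]\label{thm1}
Assume (A1) and Case 1. A layer exists, and
\begin{equation}\label{gamma}
\gamma=\frac{\sigma_1}{\sigma_2}\Big(\frac{d_1}{d_2}\Big)^{1-1/p}
\end{equation}
does not depend on its choice. Let $w$ be the weak solution of \eqref{stefan} with $w_0=u_0-\gamma v_0$. Then $u^K\to w_+$ and $v^K\to w_-/\gamma$ uniformly on $Q_T$.
\end{theorem}

Where the interface is smooth, this says that both limits solve their heat equations and that $d_1|\nabla u|=\gamma d_2|\nabla v|$ on the interface. If $m_2=m_3$, reflection gives $\sigma_1=\sigma_2$. For example, $f=uv^3$ and $g=u^3v$ give $\gamma=(d_1/d_2)^{2/3}$. If $p=1$, then $U-V$ is affine and $\gamma=1$. If $p=2$, then $m_3U'^2+m_2V'^2-2U^{m_3}V^{m_2}$ is constant and $\sigma_1/\sigma_2=\sqrt{m_2/m_3}$. We have no closed formula in general.

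\begin{theorem}[Vanishing interface]\label{thm2}
Assume (A1) and Case 2. Then $u^K\to0$ locally uniformly for $t>0$, and $v^K\to e^{td_2\Delta}v_0$ uniformly on $Q_T$.
\end{theorem}

In Case 3 the first species also disappears, but it continues to absorb the second.

\begin{theorem}[Persistent reaction]\label{thm3}
Assume (A1) and Case 3. Consider the non-negative classical solutions on $(0,\infty)\times\T^d$ of
\begin{equation}\label{Wv}
\partial_tW=d_1\Delta W-W^{m_3+1}v^{m_2},\qquad \partial_tv=d_2\Delta v-W^{m_3}v^{m_4}
\end{equation}
such that $v$ extends continuously to $v_0$ at $t=0$, and $W(t,x)\to\infty$ as $(t,x)\to(0,x_0)$ whenever $u_0(x_0)>0$. One of them has the smallest $W$ and the largest $v$. For this solution, $K^{1/m_3}u^K\to W$ locally uniformly for $t>0$ and $v^K\to v$ uniformly on $Q_T$. Moreover, $0<v<e^{td_2\Delta}v_0$ for $t>0$.
\end{theorem}

\begin{theorem}[Mutual extinction]\label{thm4}
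Assume (A1) and Case 4. Then $u^K\to0$ and $v^K\to0$ locally uniformly for $t>0$.
\end{theorem}

Away from the borderline cases, only the leading terms of the rates at the origin matter. No monotonicity of the rates is needed.

\begin{theorem}[General rates]\label{thm5}
Replace $f,g$ in \eqref{RD} by $a_1f,a_2g$, where $a_1,a_2$ are positive Lipschitz functions on $[0,M]^2$. Then the convergence in Theorem \ref{thm1} holds with $\gamma$ multiplied by $(a_1(0,0)/a_2(0,0))^{1/p}$. Theorem \ref{thm2}, and Theorem \ref{thm4} for $p,q<0$, hold unchanged.
\end{theorem}

\subsection{Hydrodynamic limit}
For the particle system we add two assumptions.

\begin{description}
\item[\textmd{(A2)}] $u_0,v_0$ are Lipschitz with values in $[0,1]$, and $\eta(0)$ has the product Bernoulli law with means $u_0(y/N)$ and $v_0(y/N)$.
\item[\textmd{(A3)$_\delta$}] $K(N)\to\infty$ and $1\le K(N)\le\delta\log N$.
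\end{description}

\begin{theorem}\label{thm6}
Suppose that the reaction terms $F_1,F_2$ are covered by one of Theorems \ref{thm1}--\ref{thm5}, and let $(\rho_1,\rho_2)$ be the limit of $(u^K,v^K)$ given there. Assume (A1), (A2) and (A3)$_\delta$ with $\delta=\delta(T)>0$ small. Then for $t\in(0,T]$, $i=1,2$ and $\varphi\in C^\infty(\T^d)$,
\[
\lim_{N\to\infty}\E\Big|\langle\pi^N_{i,t},\varphi\rangle-\int_{\T^d}\rho_i(t,x)\varphi(x)\,dx\Big|=0 .
\]
\end{theorem}

We do not claim that the range of $K$ in (A3)$_\delta$ is optimal.

\section{Strategy of proof}\label{sec:strategy}

Let $(\rho^K_1,\rho^K_2)$ solve \eqref{RD} with reaction terms $F_1,F_2$. The probabilistic part is the following estimate, which holds for arbitrary local rates.

\begin{theorem}\label{prob}
Assume (A2) and $K\ge1$. There is a constant $C$, independent of $N$ and $K$, such that for $t\le T$ and $\varphi\in C^1(\T^d)$,
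\[
\E\Big|\langle\pi^N_{i,t},\varphi\rangle-\int_{\T^d}\rho^K_i(t,x)\varphi(x)\,dx\Big|\le Ce^{CK}N^{-1/4}\|\varphi\|_{C^1}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm6}]
Take $\delta<1/(4C)$ in Theorem \ref{prob}, and use the uniform convergence of $\rho^K_i(t,\cdot)$ given by Theorems \ref{thm1}--\ref{thm5}.
\end{proof}

The PDE part rests on a simple observation. Let $(U,V)$ be a layer and $\varphi$ a supersolution of both heat equations. If we substitute $-\varphi/\e$ into $U$ and $V$, then the first-derivative terms have the signs required of an upper barrier for $u$ and of a lower barrier for $v$. The second-derivative terms can be matched with the reaction wherever $|\nabla\varphi|$ is almost constant. This proves Theorem \ref{thm1}. It also proves Theorem \ref{thm2}, which turns out to be the case $\gamma=\infty$. For $p\le0$ there is no layer, and we use explicit barriers in moving balls.

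\section{Proof of Theorem \ref{prob}}\label{sec:prob}

In \cite{DMFPV19,H20} this step is done by the relative entropy method. Since our initial densities vanish on open sets, we use instead the self-duality of the exclusion process, as in \cite{DFL86}. Let $P^i_t$ be the semigroup on $\T^d_N$ of the random walk with jump rate $d_iN^2$ per bond, and $p^i_t$ its kernel. For $t\le1$, neighbors $y,y'$ and $|\phi|\le1$, we have the standard bounds
\begin{equation}\label{kernel}
\sup p^i_t+|P^i_t\phi(y)-P^i_t\phi(y')|\le C(1+N^2t)^{-1/2}.
\end{equation}
Put $h=1/N$, $Y_i(t)=P^i_h\eta_i(t)$ and $Y=(Y_1,Y_2)$. Let $(\mathcal F_t)$ be the natural filtration.

\begin{lemma}\label{lem:local}
For all $s,y,i$,
\[
\big|\E[c_i(\tau_y\eta(s+h))\mid\mathcal F_s]-F_i(Y(s,y))\big|\le C\big(Kh+N^{-1/2}\log N\big).
\]
\end{lemma}

\begin{proof}
By linearity we may replace $c_i$ by a monomial in the occupation variables. The exchange semigroup maps a monomial to an average of monomials of the same degree, and $L_G$ is bounded on these. By Duhamel's formula, removing $L_G$ during a time $h$ costs $CKh$. The species are then independent, so we consider one of them and drop its index.

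Let $A_t$ be the exclusion process started from a set $A$ of bounded size, and $\mathcal L$ its generator. For a configuration $\eta$, put $\phi_t=P_t\eta$ and $\Phi_t(A)=\prod_{y\in A}\phi_t(y)$. Then
\[
(\partial_t-\mathcal L)\Phi_t(A)=d_iN^2\sum_{\{y,y'\}\subset A,\ |y-y'|=1}(\phi_t(y)-\phi_t(y'))^2\,\Phi_t(A\setminus\{y,y'\})\ge0 .
\]
By self-duality, this gives Liggett's inequality $\E\prod_{y\in A}\eta(t,y)\le\Phi_t(A)$; see \cite[Ch.~VIII]{L85}. Applied to the process $A_t$ and to pairs of sites, the inequality shows that $A_t$ contains on average at most $C(1+N^2t)^{-1/2}$ adjacent pairs. The identity above and \eqref{kernel} now yield
\[
0\le\Phi_h(A)-\E\prod_{y\in A}\eta(h,y)\le C\int_0^N\frac{dr}{(1+r)\sqrt{1+N-r}}\le CN^{-1/2}\log N .
\]
By \eqref{kernel}, the values of $\phi_h$ at sites a bounded distance apart differ by $O(N^{-1/2})$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prob}]
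By Dynkin's formula,
\[
Y_i(t)=P^i_{t+h}\eta_i(0)-K\int_0^tP^i_{t+h-s}\,c_i(\tau_\cdot\eta(s))\,ds+\mathcal M_i(t).
\]
At each site, the martingale term has variance at most $CK\sup p^i_h\le CKN^{-1/2}$. Indeed, the contribution of the exchanges is bounded by the time integral of the Dirichlet form of the kernel, which is at most $C\sum_{y'}p^i_h(y,y')^2$. The first term equals $P^i_t\rho^K_i(0)$ up to $O(N^{-1/4})$ in $L^2$.

For $s\ge h$, subtract from $c_i(\tau_y\eta(s))$ its conditional mean given $\mathcal F_{s-h}$. These differences are orthogonal at times more than $h$ apart, so they contribute $O(K\sqrt h)$ in $L^2$. Lemma \ref{lem:local} therefore gives
\begin{equation}\label{mild}
Y_i(t)=P^i_t\rho^K_i(0)-K\int_0^tP^i_{t-s}F_i(Y(s))\,ds+R_i(t),\qquad \sup_{t,y}\E|R_i(t,y)|\le CK^2N^{-1/4}.
\end{equation}
Gronwall's inequality, applied to translates, shows that $\rho^K(t,\cdot)$ is Lipschitz with constant $Ce^{CK}$. For Lipschitz $\phi$, mollification at scale $N^{-1/2}$ and Taylor's formula give
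\[
|P^i_t\phi-e^{td_i\Delta}\phi|\le C\,\mathrm{Lip}(\phi)N^{-1/2}\quad\text{at the lattice points}.
\]
Hence $\rho^K$ satisfies \eqref{mild} with an error at most $Ce^{CK}N^{-1/2}$. By Gronwall's inequality,
\[
\sup_y\E|Y(t,y)-\rho^K(t,y/N)|\le Ce^{CK}N^{-1/4}.
\]
Since $P^i_h$ is symmetric and $|P^i_h\varphi-\varphi|\le C\sqrt h\,\|\varphi\|_{C^1}$, the theorem follows.
\end{proof}

\section{Estimates on the reaction-diffusion system}\label{sec:est}

We regard functions on $\T^d$ as periodic functions on $\R^d$. We start with the comparison principle, in the form needed below.

\begin{lemma}\label{lem:comp}
Let $f,g$ be any locally Lipschitz functions on $[0,\infty)^2$ which are non-decreasing in both variables. Let $Q$ be a bounded, relatively open subset of $(t_1,t_2]\times\R^d$, or let $Q=(t_1,t_2]\times\T^d$. Let $u,v\ge0$ be continuous on $\overline Q$, with $u\le M$ and
\[
\partial_tu\le d_1\Delta u-Kf(u,v),\qquad\partial_tv\ge d_2\Delta v-Kg(u,v)\qquad\text{in }Q .
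\]
Let $\ou:\overline Q\to[0,\infty]$ and $\uv:\overline Q\to\R$ be continuous, and finite and of class $C^{2,1}$ in $Q$. Suppose that
\begin{align}
\partial_t\ou-d_1\Delta\ou+Kf(\ou,\uv_+)&\ge0\quad\text{where }\ou<M,\label{super}\\
\partial_t\uv-d_2\Delta\uv+Kg(\ou,\uv)&\le0\quad\text{where }\uv>0.\label{sub}
\end{align}
If $u\le\ou$ and $v\ge\uv$ on $\overline Q\setminus Q$, then the same holds in $Q$.
\end{lemma}

\begin{proof}
Suppose that $e^{-Ct}\max\{u-\ou,\uv-v\}$ has a positive maximum. It is attained at a point of $Q$; let $\vartheta=\max\{u-\ou,\uv-v\}$ there. If $\vartheta=u-\ou$, then $\ou<M$ and $f(u,v)\ge f(\ou,\uv_+)-C_1\vartheta$. If $\vartheta=\uv-v$, then $\uv>0$ and $g(u,v)\le g(\ou,\uv)+C_1\vartheta$. Here $C_1$ is a local Lipschitz constant. Either case contradicts the maximum principle if $C>KC_1$.
\end{proof}

The lemma also holds with the species exchanged. Next we define the half-relaxed limits
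\[
u^*(t,x)=\limsup_{K\to\infty,\ (s,y)\to(t,x)}u^K(s,y),\qquad u_*(t,x)=\liminf_{K\to\infty,\ (s,y)\to(t,x)}u^K(s,y),
\]
and likewise $v^*$ and $v_*$. Since the reaction terms are non-negative,
\begin{equation}\label{heatbound}
u^K\le e^{td_1\Delta}u_0,\qquad v^K\le e^{td_2\Delta}v_0 .
\end{equation}
For $p>0$ we put $\mu=(K\log K)^{-1/m_3}$. Then
\begin{equation}\label{mu}
K\mu^{m_3}\to0,\qquad K\mu^{m_1-1}=\mu^{-p}/\log K\ge K^c
\end{equation}
for some $c>0$ and large $K$.

\begin{lemma}\label{lem:tail}
Let $p>0$. On each compact subset of $\{v_*>0,\ t>0\}$ we have $u^K\le\mu$ for large $K$. In particular, $u^*v_*=0$ for $t>0$.
\end{lemma}

\begin{proof}
If $v_*(t_0,x_0)>0$, then $v^K\ge c$ for large $K$ on a set $\{|t-t_0|\le r,\ |x-x_0|_\infty\le r\}$. Where $y=u^K-\mu/2$ is positive, it satisfies $\partial_ty\le d_1\Delta y-\omega y$ with $\omega=c'K\mu^{m_1-1}$. By the maximum principle,
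\[
y\le Me^{-\omega(t-t_0+r)}+2Me^{-r\sqrt{\omega/d_1}}\sum_{j=1}^d\cosh\big(\sqrt{\omega/d_1}\,(x-x_0)_j\big).
\]
By \eqref{mu}, the right-hand side is less than $\mu/2$ on the set of half the size.
\end{proof}

\begin{lemma}\label{lem:layer}
If $p=q>0$, a layer exists.
\end{lemma}

\begin{proof}
Put $n=m_1+m_2=m_3+m_4$. By Schauder's theorem, the system for $(U,V)$ has a non-negative solution on $[-1,1]$ with
\[
U(-1)=V(1)=R,\qquad U(1)=V(-1)=0 .
\]
Both functions are convex. They are positive inside, by uniqueness for the initial value problem. Hence $U'<0<V'$, and the graphs cross at one point $x_R$, at some height $\lambda$.

Replace $(U,V)$ by $\lambda^{-1}(U,V)(x_R+\lambda^{-(n-1)/2}\xi)$. We obtain a solution on an interval $[-l,r]$ with
\[
U(0)=V(0)=1,\quad U(r)=V(-l)=0,\quad U(-l)=V(r)=H,\quad l+r=2(R/H)^{(n-1)/2},
\]
where $H=R/\lambda$. Put $s_1=-U'(0)$, $s_2=V'(0)$ and $s=\max\{s_1,s_2\}$. Below, constants do not depend on $R$.

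\textit{Step 1: bounds on the slopes.} Multiply the first equation by $U'$ and integrate over $[\xi,r]$. Since $V$ increases,
\begin{equation}\label{energy}
U'^2\ge\frac2{m_1+1}U^{m_1+1}V^{m_2}.
\end{equation}
In particular $s_1\ge c$, and likewise $s_2\ge c$.

Suppose that $m_1>1$. Then \eqref{energy} gives $(U^{-(m_1-1)/2})'\ge cV^{m_2/2}$. By convexity, $V\ge V(\xi)/2$ on $[\xi-V(\xi)/(2V'(\xi)),\xi]$. Integrating over this interval, we find $U^{m_1-1}V^{m_2}\le C(V'/V)^2$. For $\xi\ge0$ we have $U\le1\le V$, and hence
\begin{equation}\label{Vpp}
V''=U^{m_1-1}V^{m_2}\,U^pV^{1-p}\le CV'^2V^{-1-p}.
\end{equation}
Dividing by $V'$ and integrating, we obtain $V'\le Cs_2$.

If $m_1=1$, then $p=m_3\ge1$. Thus $V''=U''(U/V)^{p-1}\le U''$ for $\xi\ge0$, and $V'\le s_1+s_2$. By symmetry and convexity, in all cases
\begin{equation}\label{slopes}
|U'|+|V'|\le Cs\quad\text{on }[-l,r].
\end{equation}

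\textit{Step 2: the limit $R\to\infty$.} By convexity, $H\ge c(l+r)=2c(R/H)^{(n-1)/2}$, so $H\to\infty$. Suppose that $s$ is large, say $s=s_1$. By \eqref{slopes}, $V$ and $U''$ are bounded on $[0,\min\{r,2/s\}]$. Hence $U'<-s/2$ there, which forces $r\le2/s$ and $H=V(r)\le C$. This is impossible for large $R$, so $s$ stays bounded. Since $H\le1+Cs\min\{l,r\}$, we have $l,r\to\infty$.

A subsequence therefore converges to a monotone solution on $\R$ with bounded slopes. It is positive, hence strictly convex and strictly monotone. Since $U''\ge U^{m_1}$ for $\xi\ge0$, we have $U(+\infty)=0$. The bound on $V''$ in \eqref{decay} follows from \eqref{Vpp} if $m_1>1$, and from $U\le e^{-\xi}$ if $m_1=1$. The statements at $-\infty$ follow by symmetry.
\end{proof}

\section{Cases 1 and 2: Moving and vanishing interfaces}\label{sec:12}

In Case 1 we fix a layer and define $\gamma$ by \eqref{gamma}. In Case 2 we put $\gamma=\infty$. For $0<\gamma'<\gamma$, let
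\[
z=d_1u^*-\gamma'd_2v_*,\qquad z_0=d_1u_0-\gamma'd_2v_0 .
\]
The function $z$ is upper semicontinuous and $z\le d_1M$. By Lemma \ref{lem:tail}, $z_+=d_1u^*$ and $z_-=\gamma'd_2v_*$ for $t>0$.

\subsection{Local barriers}
Let $Q=[t_1,t_2]\times\overline B$, where $B$ is a ball. We call a function $\varphi$, of class $C^{2,1}$ near $Q$, \textit{admissible} if on $Q$
\begin{equation}\label{adm}
\partial_t\varphi>d_1\Delta\varphi\ \text{ where }\varphi\ge0,\qquad\partial_t\varphi>d_2\Delta\varphi\ \text{ where }\varphi\le0,
\end{equation}
and if the set $Q\cap\{\varphi=0\}$ is either empty or satisfies
\begin{equation}\label{grad}
\min_{Q\cap\{\varphi=0\}}|\nabla\varphi|>0,\qquad
\frac{\max_{Q\cap\{\varphi=0\}}|\nabla\varphi|^2}{\min_{Q\cap\{\varphi=0\}}|\nabla\varphi|^2}<\Big(\frac{\gamma}{\gamma'}\Big)^p .
\end{equation}

\begin{lemma}\label{lem:barrier}
Let $\varphi$ be admissible. Then $z<\varphi$ on $Q$ under either of the following conditions.
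\begin{itemize}
\item[(i)] $t_1>0$, and $z<\varphi$ on the parabolic boundary of $Q$.
\item[(ii)] $t_1=0$, $z_0<\varphi$ on the bottom of $Q$, and $\varphi>d_1M$ on its lateral boundary.
\end{itemize}
\end{lemma}

\begin{proof}
The hypotheses persist if we increase $t_2$ slightly and subtract a small constant from $\varphi$. It therefore suffices to prove that $z\le\varphi$ for $t<t_2$ and $x\in B$. We first treat Case 1.

\textit{Step 1: the barrier.} Put $\alpha_1=1/(d_1\sigma_1)$ and $\alpha_2=1/(\gamma'd_2\sigma_2)$. By \eqref{pq} and \eqref{gamma},
\[
\frac{\alpha_1^{m_1-1}\alpha_2^{m_2}/d_1}{\alpha_1^{m_3}\alpha_2^{m_4-1}/d_2}=\frac{d_2}{d_1}\Big(\frac{\alpha_2}{\alpha_1}\Big)^p=\Big(\frac\gamma{\gamma'}\Big)^p .
\]
By \eqref{grad}, we can choose $k>0$ and small $\kappa,\delta>0$ such that on $\{|\varphi|\le\delta\}$ both inequalities in \eqref{adm} hold, together with
\begin{equation}\label{margin}
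(1-\kappa)^{m_2}k\alpha_1^{m_1-1}\alpha_2^{m_2}\ge d_1|\nabla\varphi|^2,\qquad
(1+\kappa)^{m_3}k\alpha_1^{m_3}\alpha_2^{m_4-1}\le d_2|\nabla\varphi|^2 .
\end{equation}
We also require that the strict inequalities in (i) or (ii) hold with a gap of $3\delta$. With $n=m_3+m_4$, define $\e$ by $K\e^{n+1}=k$, and put
\[
\xi=-\varphi/\e,\qquad\theta=V(-\delta/\e),\qquad\ou=\e\alpha_1U(\xi)+\mu,\qquad\uv=\e\alpha_2(V(\xi)-\theta).
\]
As $K\to\infty$, we have $d_1\ou\to\varphi_+$ and $\gamma'd_2\uv\to\varphi_-$ uniformly on $Q$. Also, $\uv\le0$ where $\varphi\ge\delta$. Differentiation gives
\begin{align}
\partial_t\ou-d_1\Delta\ou&=\alpha_1|U'|(\partial_t\varphi-d_1\Delta\varphi)-\e^{-1}d_1\alpha_1U''|\nabla\varphi|^2,\label{Lu}\\
\partial_t\uv-d_2\Delta\uv&=-\alpha_2V'(\partial_t\varphi-d_2\Delta\varphi)-\e^{-1}d_2\alpha_2V''|\nabla\varphi|^2 .\label{Lv}
\end{align}
Since $m_3<n+1$, we have $\mu=o(\e)$. At $\xi=\delta/(2\e)$ we have $V\ge c/\e$, so \eqref{decay} gives $K(\e U)^{m_3}\le C\e^p=o(K\mu^{m_3})$. By monotonicity,
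\begin{equation}\label{small}
\e U(\xi)=o(\mu)\quad\text{uniformly for }\xi\ge\delta/(2\e).
\end{equation}

\textit{Step 2: proof of \eqref{super} for large $K$.} There are three regions.

(a) Let $V(\xi)\le\theta/\kappa$. Since $\theta\to0$, we have $\xi\le0$, and the first term of \eqref{Lu} is at least $c>0$. Moreover, $U(\xi)\le C/\e\le C'U(-\delta/\e)$. Hence
\[
U''(\xi)=U(\xi)^{m_1}V(\xi)^{m_2}\le CU''(-\delta/\e)\le C\e^{1+p},
\]
and \eqref{Lu} is positive.

(b) Let $V(\xi)>\theta/\kappa$ and $\varphi\ge-\delta$. Then $|\varphi|\le\delta$, so the first term of \eqref{Lu} is non-negative. Since $\uv\ge(1-\kappa)\e\alpha_2V$,
\[
Kf(\ou,\uv)\ge(1-\kappa)^{m_2}k\e^{-1}\alpha_1^{m_1}\alpha_2^{m_2}U''.
\]
By \eqref{margin}, this dominates the second term.

(c) Let $\varphi<-\delta$. Then $\uv\ge c$, so $Kf(\ou,\uv)\ge cK\mu^{m_1}$. By \eqref{small} and convexity,
\[
\e^{-1}U''\le CK(\e U)^{m_1}=o(K\mu^{m_1}),\qquad|U'(\xi)|\le2U(\xi/2)/\xi=o(\mu).
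\]
Since $\mu=o(K\mu^{m_1})$ by \eqref{mu}, the reaction dominates both terms of \eqref{Lu}.

\textit{Step 3: proof of \eqref{sub} for large $K$.} Let $\uv>0$, so that $\varphi<\delta$. Both terms of \eqref{Lv} are then non-positive.

If $\mu\le\kappa\e\alpha_1U$, then $|\varphi|\le\delta$ by \eqref{small}, and
\[
Kg(\ou,\uv)\le(1+\kappa)^{m_3}k\e^{-1}\alpha_1^{m_3}\alpha_2^{m_4}V''.
\]
By \eqref{margin}, this is absorbed by the second term of \eqref{Lv}. If $\mu>\kappa\e\alpha_1U$, then $\xi\ge0$ because $\mu=o(\e)$. The first term of \eqref{Lv} is then at most $-c$, while $Kg(\ou,\uv)\le CK\mu^{m_3}\to0$.

\textit{Step 4: the boundary.} Assume (i), so that $z\le\varphi-3\delta$ on the parabolic boundary. On its compact part $\{\varphi\le2\delta\}$ we have $\gamma'd_2v_*\ge\varphi_-+\delta$. For large $K$, it follows that $v^K\ge\uv$ there, and that $u^K\le\mu\le\ou$ by Lemma \ref{lem:tail}. On the part $\{\varphi\ge2\delta\}$ we have $\uv\le0$ and $d_1u^*\le\varphi-2\delta$, so again $v^K\ge\uv$ and $u^K\le\ou$.

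Under (ii), the same argument applies on the bottom with $(u_0,v_0)$, because $u_0v_0=0$. On the lateral boundary, $\ou\ge M$ and $\uv\le0$. In both situations Lemma \ref{lem:comp} gives $u^K\le\ou$ and $v^K\ge\uv$ on $Q$. Letting $K\to\infty$ proves the claim.

\textit{Step 5: Case 2.} Choose $\tilde p$ with $\max\{q,0\}<\tilde p<p$, and put
\[
\tilde m_1=m_3+1-\tilde p>m_1,\qquad\tilde m_2=m_4-1+\tilde p>m_2,\qquad\tilde f=u^{\tilde m_1}v^{\tilde m_2}.
\]
The pair $(\tilde f,g)$ belongs to Case 1, with $\tilde p$ in place of $p$. We use its layer and the same $\mu$. Choose $k$ so small that the second inequality in \eqref{margin} holds. Then choose $R$ so large that the first holds, with the new exponents and with $Rk$ in place of $k$.

Steps 2 and 3 give \eqref{super} and \eqref{sub} for the pair $(R\tilde f,g)$. The functions $\ou$ and $\uv$ are bounded, and $\min\{\ou,\uv\}\le C\e$. Hence $f(\ou,\uv_+)\ge R\tilde f(\ou,\uv_+)$ for large $K$, and \eqref{super} holds for $f$ as well. Step 4 is unchanged.
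\end{proof}

\subsection{Comparison with smooth supersolutions}
We now remove the restriction \eqref{grad}. Put $C_0=2d\max\{d_1,d_2\}+1$.

\begin{lemma}\label{lem:jump}
We have $z(0,\cdot)\le z_0$, and for $t_0>0$,
\[
z(t_0,x_0)\le\limsup_{t\uparrow t_0,\ x\to x_0}z(t,x).
\]
\end{lemma}

\begin{proof}
Let $c\ne0$ exceed the right-hand side. Then $z<c$ on $[t_0-\tau,t_0)\times\overline B_\rho(x_0)$ for some $\rho>0$ and all small $\tau$. Choose $C>0$ with $c+C\rho^2>d_1M$, and put
\[
\varphi=c+C\big(|x-x_0|^2+C_0(t-t_0+\tau)\big).
\]
This function satisfies \eqref{adm}. Its zero set is empty if $c>0$. If $c<0$, then on the zero set $|x-x_0|^2$ lies between $|c|/C-C_0\tau$ and $|c|/C$, so \eqref{grad} holds for small $\tau$. Lemma \ref{lem:barrier}(i) gives $z(t_0,x_0)<c+CC_0\tau$, and we let $\tau\to0$. For $t_0=0$, take $c>z_0(x_0)$ and use (ii) with the same function started at time zero.
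\end{proof}

\begin{lemma}\label{lem:global}
Let $Z$ be continuous on $Q_{T+1}$ and of class $C^{2,1}$ for $t>0$. Suppose that $Z(0,\cdot)>z_0$ and that, for some $\beta>0$,
\[
\partial_tZ>d_1\Delta Z\ \text{ where }Z\ge-\beta,\qquad\partial_tZ>d_2\Delta Z\ \text{ where }Z\le\beta .
\]
Then $z<Z$ on $Q_T$.
\end{lemma}

\begin{proof}
Let
\[
\Phi(t,x,y)=z(t,x)-Z(t,y)-\Lambda|x-y|^4,\qquad x,y\in\R^d .
\]
For large $\Lambda$, Lemma \ref{lem:jump} shows that $\Phi<0$ at $t=0$. Suppose that $\Phi\ge0$ somewhere, and let $t_0\in(0,T]$ be the first time at which this happens. By Lemma \ref{lem:jump}, $\Phi\le0$ for $t\le t_0$, and $\Phi(t_0,x_0,y_0)=0$ for some $x_0,y_0$.

Since $z$ and $Z$ are bounded, $|x_0-y_0|\le C\Lambda^{-1/4}$. From $\Phi(t_0,x_0,x_0)\le0$ we obtain
\[
\Lambda|x_0-y_0|^4\le Z(t_0,x_0)-Z(t_0,y_0)<\beta
\]
for large $\Lambda$. Therefore
\[
\varphi(t,x)=Z(t,x-x_0+y_0)+\Lambda|x_0-y_0|^4
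\]
satisfies \eqref{adm}. Moreover, $z\le\varphi$ for $t\le t_0$, with equality at $(t_0,x_0)$.

Suppose that $\varphi$ or $\nabla\varphi$ is non-zero at $(t_0,x_0)$. Then $\varphi+|x-x_0|^4+(t-t_0)^2$ is admissible on a small cylinder whose top has center $(t_0,x_0)$. This contradicts Lemma \ref{lem:barrier}(i).

Hence $\varphi$ and $\nabla\varphi$ both vanish there. The function $y\mapsto Z(t_0,y)+\Lambda|x_0-y|^4$ has a minimum at $y_0$, and $\nabla Z(t_0,y_0)=0$. This gives $y_0=x_0$. It follows that $Z=0$ and $\Delta Z\ge0$ at $(t_0,x_0)$, and so $\partial_tZ>0$ there. Consequently, for some $c>0$ and all $t\le t_0$ close to $t_0$,
\begin{equation}\label{quartic}
z(t,x)\le Z(t,x_0)+\Lambda|x-x_0|^4\le-c(t_0-t)+\Lambda|x-x_0|^4 .
\end{equation}
On $[t_0-\tau,t_0]\times\overline B_\rho(x_0)$, consider
\[
\tilde\varphi=a\big(|x-x_0|^2+C_0(t-t_0)\big)-c\tau/2 .
\]
On its zero set, the ratio in \eqref{grad} is at most $1+2aC_0/c$. Choose $a>0$ so small that $\tilde\varphi$ is admissible and $aC_0<c/2$. Then choose $\rho$ with $\Lambda\rho^2\le a/2$, and $\tau$ small with $c\tau<a\rho^2$. By \eqref{quartic}, $z<\tilde\varphi$ on the parabolic boundary. Lemma \ref{lem:barrier}(i) gives $z(t_0,x_0)<0$, whereas $z(t_0,x_0)=\varphi(t_0,x_0)=0$. This contradiction shows that $\Phi<0$.
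\end{proof}

To produce such functions $Z$, we use two classical facts.

\begin{proposition}[\cite{KS80,K87,W92}]\label{prop:KS}
Let $b_1,b_2$ be functions on $Q_T$ with values between two positive constants, and let $0\le\beta\le1$.
\begin{itemize}
\item[(i)] Classical solutions of $\partial_tZ=b_1\Delta Z+\beta$ have a modulus of continuity on $Q_T$ which depends only on $d$, $T$, the two constants, and the size and modulus of continuity of $Z(0,\cdot)$. For smooth initial data this is a H\"older modulus.
\item[(ii)] If $b_1,b_2$ are H\"older continuous and $Z(0,\cdot)$ is smooth, then
\[
\partial_tZ=\max\{b_1\Delta Z,b_2\Delta Z\}+\beta
\]
has a unique classical solution. Its parabolic $C^{2,\alpha}$ norm is bounded in terms of these data, for some $\alpha>0$.
\end{itemize}
\end{proposition}

\begin{lemma}\label{lem:approx}
Let $w_0$ be continuous, and let $Z^\beta_0$ be smooth functions which converge uniformly to $d_1(w_0)_+-d_2(w_0)_-$ as $\beta\to0$. There are functions $Z^\beta$ with initial values $Z_0^\beta$ which satisfy the differential inequalities of Lemma \ref{lem:global}, and which converge uniformly on $Q_T$ to $d_1w_+-d_2w_-$. Here $w$ is the weak solution of \eqref{stefan} with initial function $w_0$.
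\end{lemma}

\begin{proof}
Define continuous functions $b_1,b_2$ on $\R$ by
\[
b_1=\begin{cases}d_1&\text{on }[-\beta,\infty),\\ d_2&\text{on }(-\infty,-2\beta],\end{cases}\qquad
b_2=\begin{cases}d_1&\text{on }[2\beta,\infty),\\ d_2&\text{on }(-\infty,\beta],\end{cases}
\]
and by linear interpolation in between. By Proposition \ref{prop:KS} and Schauder's fixed point theorem, the equation
\[
\partial_tZ=\max\{b_1(Z)\Delta Z,\,b_2(Z)\Delta Z\}+\beta,\qquad Z(0,\cdot)=Z^\beta_0,
\]
has a classical solution $Z^\beta$ on $Q_{T+1}$. It satisfies the required inequalities. The family $(Z^\beta)$ is bounded, and it is equicontinuous by (i).

Multiplying the equation by $-\Delta Z^\beta$ gives
\[
\frac d{dt}\|\nabla Z^\beta\|_2^2\le-c\|\Delta Z^\beta\|_2^2\le-c'\|\nabla Z^\beta\|_2^4 .
\]
Hence $\|\nabla Z^\beta(t)\|_2^2\le C/t$, and $D^2Z^\beta$ and $\partial_tZ^\beta$ are bounded in $L^2([\tau,T]\times\T^d)$ for each $\tau>0$.

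Any limit point $Z$ satisfies $\partial_tZ=d_1\Delta Z$ on $\{Z>0\}$ and $\partial_tZ=d_2\Delta Z$ on $\{Z<0\}$. Its derivatives $\partial_tZ$ and $D^2Z$ vanish almost everywhere on $\{Z=0\}$. Thus $w=Z_+/d_1-Z_-/d_2$ is a weak solution of \eqref{stefan}. By uniqueness, the whole family converges.
\end{proof}

\subsection{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm5}}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Lemma \ref{lem:approx} to $w_0=u_0-\gamma v_0$, with $Z^\beta_0>d_1u_0-\gamma d_2v_0$. For each $\beta$, choose $\gamma'<\gamma$ so close to $\gamma$ that $z_0<Z_0^\beta$. Lemma \ref{lem:global} gives $d_1u^*-\gamma d_2v_*\le z<Z^\beta$. Letting $\beta\to0$, we obtain
\[
d_1u^*-\gamma d_2v_*\le d_1w_+-d_2w_- .
\]
By Lemma \ref{lem:tail} for $t>0$, and by \eqref{heatbound} for $t=0$, this implies $u^*\le w_+$ and $\gamma v_*\ge w_-$.

Now exchange the species and use the layer $(V(-\xi),U(-\xi))$, whose constant \eqref{gamma} is $1/\gamma$. We obtain $u_*\ge w_+$ and $\gamma v^*\le w_-$. Together these inequalities give uniform convergence.

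Suppose that two layers gave different constants $\gamma$. Subtracting the corresponding equations \eqref{stefan}, we would find that both limits $u$ and $v$ solve their heat equations on all of $\T^d$. They would then be positive for $t>0$, which contradicts $uv=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Apply Lemma \ref{lem:approx} to $w_0=-v_0$, with $Z^\beta_0>-d_2v_0$. Then $w=-e^{td_2\Delta}v_0$. For each $\beta$, choose $\gamma'$ so large that $z_0<\gamma'Z^\beta_0$. Lemma \ref{lem:global} applies to $\gamma'Z^\beta$ and gives $-d_2v_*<Z^\beta$. Hence $v_*\ge e^{td_2\Delta}v_0$, and \eqref{heatbound} gives the convergence of $v^K$. Since $v_*>0$ for $t>0$, Lemma \ref{lem:tail} gives $u^*=0$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5} in Cases 1 and 2]
Fix a small $\beta>0$. By continuity and positivity of $a_1$ and $a_2$, there are $\delta_1,C>0$ such that on $[0,M]^2$
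\begin{align*}
a_1f&\ge f_-:=(1-\beta)\,a_1(0,0)\,f(\min\{u,\delta_1\},\min\{v,\delta_1\}),\\
a_2g&\le g_+:=(1+\beta)\,a_2(0,0)\,g(u+C(u-\delta_1)_+,\,v+C(v-\delta_1)_+).
\end{align*}
The functions $f_-$ and $g_+$ are monotone, so Lemma \ref{lem:comp} applies with them. On bounded sets, $f_-\ge cf$ and $g_+\le C'g$. This is all that is used in Lemma \ref{lem:tail} and in Case 2.

In Case 1, the exact constants enter the proof of Lemma \ref{lem:barrier} only through \eqref{margin}, on the set $\{|\varphi|\le\delta\}$. For small $\delta$ we have $\ou,\uv\le\delta_1$ there. The two sides of \eqref{margin} containing $k$ thus acquire the factors $(1-\beta)a_1(0,0)$ and $(1+\beta)a_2(0,0)$. As $\beta$ is arbitrary, the lemma holds with $\gamma^p$ multiplied by $a_1(0,0)/a_2(0,0)$. The rest of the proof is unchanged.
\end{proof}

\section{Case 3: Persistent reaction}\label{sec:3}

Let $p=0$ and put $W^K=K^{1/m_3}u^K$. Then $(W^K,v^K)$ solves \eqref{Wv} with initial functions $(K^{1/m_3}u_0,v_0)$. By Lemma \ref{lem:comp}, $W^K$ increases and $v^K$ decreases with $K$. We must show that $v^K$ does not tend to zero.

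For $x_0,c\in\R^d$ and $\rho>0$, we use the function
\begin{equation}\label{phi}
\phi(t,x)=\rho^2-|x-x_0-ct|^2 .
\end{equation}
On the moving ball $\{\phi>0\}$ we have $|\nabla\phi|^2=4(\rho^2-\phi)$ and $|\partial_t\phi|+|\Delta\phi|\le C$.

\begin{lemma}\label{lem:invade}
Assume Case 3. Every point $(t,x)$ with $t>0$, and every point $(0,x)$ with $v_0(x)>0$, has a neighborhood in which $W^K$ and $1/v^K$ are bounded uniformly in $K$.
\end{lemma}

\begin{proof}
Choose $\overline B_\rho(x_0)\subset\{v_0>0\}$ and $c$ such that $\phi>0$ at the given point. On $\{\phi>0\}$, put
\[
\uv=\theta e^{-\lambda t}\phi^k,\qquad\overline W=\big(a\,\phi^{-2}\,\uv^{-m_2}\big)^{1/m_3},\qquad j=\frac{km_2+2}{m_3}.
\]
Thus $\overline W$ is a constant multiple of $e^{\lambda m_2t/m_3}\phi^{-j}$. Direct computation gives
\begin{align*}
\frac{\partial_t\overline W-d_1\Delta\overline W}{\overline W}+\overline W^{m_3}\uv^{m_2}
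&\ge\frac{\lambda m_2}{m_3}+\frac{a-4\rho^2d_1j(j+1)}{\phi^2}-\frac C\phi,\\
\frac{d_2\Delta\uv-\partial_t\uv}{\uv}-\overline W^{m_3}\uv^{m_4-1}
&\ge\lambda+\frac{4\rho^2d_2k(k-1)-a\,\uv^{-q}}{\phi^2}-\frac C\phi,
\end{align*}
where $C$ does not depend on $\lambda$ or $\theta$.

We make both numerators over $\phi^2$ uniformly positive. If $q<0$, take $k=2$, then $a$ large, and then $\theta$ small. If $q=0$, then $d_2m_3^2>d_1m_2^2$ gives $d_2k(k-1)>d_1j(j+1)$ for large $k$. In this case we take $a/(4\rho^2)$ between these two numbers. In both cases the right-hand sides are positive for large $\lambda$.

For small $\theta$ we have $\uv(0,\cdot)\le v_0$ on the initial ball, where also $W^K=0$. On $\{\phi=0\}$ we have $\overline W=\infty$ and $\uv=0$. Lemma \ref{lem:comp} gives $W^K\le\overline W$ and $v^K\ge\uv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{lem:invade} and parabolic regularity, $(W^K,v^K)$ converges locally uniformly for $t>0$ to a classical solution $(W,v)$ of \eqref{Wv} with $v>0$. Since $W\ge W^K$ for all $K$, the function $W$ is positive for $t>0$ and has the required initial blow-up. The strong maximum principle gives $v<e^{td_2\Delta}v_0$.

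Near a point $(0,x)$ with $v_0(x)>0$, the reaction term is bounded by Lemma \ref{lem:invade}, so $v$ takes its initial value continuously. At the other points this follows from \eqref{heatbound}. By Dini's theorem, $v^K\to v$ uniformly on $Q_T$.

Let $(W',v')$ be another solution as in the theorem, and fix $K$ and $\beta>0$. For all small $\tau>0$,
\[
W'(\tau,\cdot)\ge K^{1/m_3}(u_0-\beta)_+,\qquad v'(\tau,\cdot)\le v_0+\beta .
\]
Apply Lemma \ref{lem:comp} from time $\tau$, and let $\tau\to0$ and then $\beta\to0$. We obtain $W'\ge W^K$ and $v'\le v^K$. Hence $W'\ge W$ and $v'\le v$.
\end{proof}

\section{Case 4: Mutual extinction}\label{sec:4}

In both parts of Case 4 the hypotheses are symmetric in the two species. It therefore suffices to show that one of them disappears.

\begin{proof}[Proof of Theorems \ref{thm4} and \ref{thm5} for $p,q<0$]
We have $m_4-1>m_2$, and $\partial_tv^K\ge d_2\Delta v^K-CK(v^K)^{m_4}$. For $K\ge1$ and a large constant $C'$, the function
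\[
K^{-1/(m_4-1)}e^{-C't}e^{td_2\Delta}v_0
\]
is a subsolution of this scalar equation. Hence $v^K\ge cK^{-1/(m_4-1)}$ on $[\tau,T]\times\T^d$ for each $\tau>0$. On this set,
\[
\partial_tu^K\le d_1\Delta u^K-c'K^{1-m_2/(m_4-1)}(u^K)^{m_1}.
\]
The coefficient diverges with $K$. Comparison with the ordinary differential equation shows that $u^K\to0$ uniformly on $[2\tau,T]\times\T^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4} for $p=q=0$]
Put $\nu=m_2/m_3$, so that $d_1\nu^2=d_2$. We show that $v^K\to0$ near a given point $(t_1,x_1)$ with $0<t_1<T$.

\textit{Step 1: the barrier.} Take $\phi$ as in \eqref{phi}, now with $\overline B_\rho(x_0)\subset\{u_0>0\}$ and $\phi(t_1,x_1)>0$. On $\{\phi>0\}$, put $\psi=e^{-\lambda t}\phi^2$. In this proof, $C$ denotes constants independent of $\lambda$ and of the parameters $\theta,\Lambda$ introduced below. We have
\begin{equation}\label{psi}
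d_i\Delta\psi-\partial_t\psi\ge(\lambda-C)\psi,\qquad D^2\psi(\nabla\psi,\nabla\psi)\ge-C\psi|\nabla\psi|^2 .
\end{equation}
Indeed, in both cases the terms of order $\phi$ are controlled by $C\phi^2$ and by the positive contribution of $|\nabla\phi|^2=4(\rho^2-\phi)$.

We fix $\lambda$ large, and then $\theta>0$ with $2\theta<\psi(t_1,x_1)$. Let
\[
Q=\{0<t\le T,\ \phi>0,\ \psi>\theta/2\}.
\]
For a large parameter $\Lambda$, define
\[
E=\Lambda d_2|\nabla\psi|^2+\psi,\qquad\overline v=e^{-\Lambda(\psi-\theta)},\qquad\widetilde W=(\Lambda E)^{1/m_3}e^{\nu\Lambda(\psi-\theta)},
\]
and $\underline W=\widetilde W-e^{-\nu\Lambda\theta/4}$. Then $\widetilde W^{m_3}\overline v^{m_2}=\Lambda E$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $\Lambda\to\infty$ and may depend on $\lambda$ and $\theta$.

\textit{Step 2: the inequality for $\overline v$.} Where $\overline v<M$, the function $\widetilde W$ is bounded below, so $\underline W^{m_3}\overline v^{m_2}=\Lambda E-o(1)$. By \eqref{psi},
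\[
\frac{\partial_t\overline v-d_2\Delta\overline v}{\overline v}+\underline W^{m_3}\overline v^{m_2}=\Lambda(d_2\Delta\psi-\partial_t\psi+\psi)-o(1)>0
\]
there.

\textit{Step 3: the inequality for $\underline W$.} It suffices to show that $d_1\Delta\widetilde W-\partial_t\widetilde W\ge\Lambda E\,\widetilde W$. The terms $\Lambda^2|\nabla\psi|^2$ cancel because $d_1\nu^2=d_2$. With $\ell=m_3^{-1}\log E$, we obtain
\begin{equation}\label{Wineq}
\frac{d_1\Delta\widetilde W-\partial_t\widetilde W}{\widetilde W}-\Lambda E\ge\Lambda\nu(d_1\Delta\psi-\partial_t\psi)-\Lambda\psi+2d_1\nu\Lambda\nabla\psi\cdot\nabla\ell+d_1\Delta\ell-\partial_t\ell .
\end{equation}
On $Q$ we have $E\ge\theta/2$, $\Lambda d_2|\nabla\psi|^2\le E$ and $\nabla E=2\Lambda d_2D^2\psi\nabla\psi+\nabla\psi$. Together with \eqref{psi}, these give
\[
\nabla\psi\cdot\nabla\ell\ge-C\psi,\qquad d_1\Delta\ell-\partial_t\ell\ge-C\Lambda\frac{|D^2\psi|^2}{E}-O(\sqrt\Lambda).
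\]
If $|x-x_0-ct|\le\rho/2$, then $|D^2\psi|\le C\psi\le CE$, so $|D^2\psi|^2/E\le C\psi$. On the rest of $Q$, $|\nabla\psi|$ is bounded below, so $|D^2\psi|^2/E=O(1/\Lambda)$. Thus the right-hand side of \eqref{Wineq} is at least
\[
\Lambda\psi(\nu\lambda-C)-O(\sqrt\Lambda).
\]
This is positive if $\lambda$ was fixed large enough and $\Lambda$ is large.

\textit{Step 4: conclusion.} On $\{\psi=\theta/2\}$ we have $\overline v\ge M$ and $\underline W\le0$ for large $\Lambda$. At $t=0$ we have $v_0=0$ on the ball, and $K^{1/m_3}u_0\ge\underline W$ there once $K$ is large, depending on $\Lambda$. Apply Lemma \ref{lem:comp} to $(W^K,v^K)$ with the species exchanged. It gives $v^K\le\overline v\le e^{-\Lambda\theta}$ on $\{\psi\ge2\theta\}$, which is a neighborhood of $(t_1,x_1)$. Since $\Lambda$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
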